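\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Fastest Relaxation in Irreversible Kinetic Models on Linear Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic critical exponent $z$ of the magnetization is studied for all local rules of transition that leave the Gibbs state of an Ising chain stationary. Neither detailed balance nor any symmetry of the rates is assumed. It is proved that single spin flips always give $z\ge 2$. For the alternating-bond chain with coupling ratio $r\ge 1$, the smallest possible exponent is found exactly. If a move may flip up to $m$ adjacent spins, it is $1+r$ for $m=1$, $\min(2,r)$ for $m=2,3$, and $1$ for $m\ge 4$. The last two values are attained by solvable rules in which domain walls travel in opposite directions on two sublattices. The value $z=2$, known for a restricted dynamics on alternating chains, is extended to a class that includes all periodic chains and the Fibonacci chain. That dynamics escapes the bound $1+r$ because its steady state is not the Gibbs state previously attributed to it.
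\end{abstract}

\maketitle

\section{Introduction.}

According to dynamic scaling \cite{HH}, the relaxation time $\tau$ of a nearly critical system grows with the correlation length $\xi$ as $\xi^z$. Ising chains, whose critical point lies at zero temperature, have long served to test the universality of $z$. The Glauber dynamics \cite{Glauber} gives $z=2$ on the uniform chain, while other reversible rates give larger values \cite{Kimball}. If two couplings with ratio $r>1$ alternate, the Glauber dynamics itself gives the nonuniversal value $z=1+r$ \cite{Alt}, and it does so on the Fibonacci chain as well \cite{Fib}. These results are usually explained by the diffusion of domain walls \cite{Cordery}. General lower bounds have relied on detailed balance. The broadest one known to us is due to Masaoka, Soejima and Watanabe \cite{MSW}, who proved $z\ge2$ for local reversible dynamics at critical points with power-law correlations.

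Less is known about irreversible rules. Gon\c{c}alves, L\'opez de Haro and Tag\"ue\~na-Mart\'{\i}nez \cite{GLT} solved a restricted dynamics in which each spin feels only its left neighbor. They found $z=2$ for both the alternating isotopic chain and the alternating-bond chain, and concluded that the exponent is tied to the rule of transition. On the uniform chain such a rule preserves a Gibbs state \cite{Directed}. Godr\`eche and Luck \cite{GL} examined the whole family of homogeneous, spin-symmetric, nearest-neighbor rules, which is solvable along one line of its parameter space. Sakai and Hukushima \cite{SH} obtained $z=1$, by a decoupling approximation and by simulation, using an auxiliary variable coupled to all the spins. These works concern particular families of rates, and leave open how small $z$ can be for a given Gibbs state.

Our first aim is to answer this question by optimizing over all local rules, reversible or not. We prove that no single-flip rule has $z<2$, and we find the optimal exponent of the alternating chains for every size of the moves. The main observation is that stationarity alone forces the walls to carry the same current across every site. Unless they can travel along separate paths, a bias then merely translates the magnetization profile. Our second aim is to extend the result of Ref.~\cite{GLT} to general chains, and to explain why it does not contradict these bounds.

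Section 2 defines the rules and the relaxation time, and section 3 derives a general lower bound from the wall current. Single spin flips are treated in section 4. In section 5 we turn to the alternating chains and construct the fastest rules. Section 6 concerns the restricted dynamics, and section 7 contains some final comments.

\section{The chain and the rules of transition.}

We consider an infinite chain of spins $\sigma_x=\pm1$ with Hamiltonian
\begin{equation}
H=-\sum_x J_x\sigma_x\sigma_{x+1}.
\end{equation}
Bond $x$ joins the sites $x$ and $x+1$, and $K_x=J_x/k_BT$. The couplings lie between $J_{\min}>0$ and $J_{\max}$, and each of these two values occurs among any $P$ consecutive bonds. The corresponding bonds are called weak and strong, and $r=J_{\max}/J_{\min}$. Every periodic ferromagnetic chain is of this kind, and so is the Fibonacci chain.

Bond $j$ carries a wall of sign $s$ if $\sigma_{j+1}=-\sigma_j=s$. In the Gibbs state $\mu$, walls are present independently with probabilities $\rho_j=1/(1+e^{2K_j})$, and $\langle\sigma_x\sigma_y\rangle=\prod_{x\le j<y}(1-2\rho_j)$. If $\rho$ and $\rho_*$ are the largest and the smallest of the $\rho_j$, then
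\begin{equation}
\rho\asymp\xi^{-1},\qquad \rho_*\asymp\xi^{-r},
\end{equation}
where $\asymp$ denotes equality up to bounded factors as $T\to0$.

A move $\sigma\to\sigma^A$ flips a nonempty set $A$ contained in $m$ consecutive sites. Its rate $w_A(\sigma)$ depends on the spins within a distance $R\ge1$ of $A$, and the unit of time is fixed by $0\le w_A\le1$. Observables evolve with the generator
\begin{equation}
Lf(\sigma)=\sum_A w_A(\sigma)\,[f(\sigma^A)-f(\sigma)].
\end{equation}
Except in section 6, we require that $\mu$ be stationary, that is, $\langle Lf\rangle=0$ for all local $f$. Nothing else is assumed. The rates may vanish, may break spin reversal symmetry, and may depend on position and temperature in any way. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $m,R,P,J_{\min}$ and $J_{\max}$. The temperature is taken below a threshold that depends on the same quantities.

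For summable weights $\phi$, put $M_\phi=\sum_x\phi_x\sigma_x$, and let $\|f\|^2=\langle f^2\rangle$. The relaxation of the magnetization in the stationary process is measured by
\begin{equation}
G(t)=\sup_{\phi,\psi}\frac{\langle M_\phi(0)M_\psi(t)\rangle}{\|M_\phi\|\,\|M_\psi\|},\qquad
\tau=\inf\{t:G(t)\le\tfrac12\}. \label{tau}
\end{equation}
In a translation invariant model, $G(t)$ is the supremum over wave vectors of the modulus of the normalized time-dependent structure factor. Thus, as in Ref.~\cite{GLT}, the oscillations produced by a drift do not count as relaxation. We say that the exponent is $z$ if $\tau\asymp\xi^z$, and that it is at least $z$ if $\tau\ge c\,\xi^z$. A lower bound on $\tau$ holds all the more if the supremum is taken over all observables of zero mean.

Two consequences of stationarity will be needed. The first concerns the reversed rates
\begin{equation}
w_A^*(\sigma)=w_A(\sigma^A)\,e^{-[H(\sigma^A)-H(\sigma)]/k_BT}
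\end{equation}
and their generator $L^*$. A change of variables gives $\langle gLf\rangle-\langle fL^*g\rangle=\langle L(fg)\rangle=0$ for local $f,g$. At fixed $T$ both sets of rates are bounded and of finite range, so they generate mutually adjoint Markov semigroups \cite{Liggett}. For $u_t=e^{tL}M_\phi$ or $u_t=e^{tL^*}M_\phi$,
\begin{equation}
\frac{d}{dt}\|u_t\|^2=-{\cal D}(u_t),\qquad
{\cal D}(u)=\sum_A\big\langle w_A\,[u(\sigma^A)-u(\sigma)]^2\big\rangle . \label{energy}
\end{equation}
We write ${\cal D}_x$ for the part of this sum with $A\ni x$, so that $\sum_x{\cal D}_x\le m{\cal D}$.

The second concerns the flux of a move, meaning the mean number of times it occurs per unit time. Put $\ell=m+R$, and call $\Omega_x=[x-\ell,x+\ell]$ the window of $x$. For an event $B$ determined by the spins in $\Omega_x$, and for $A\ni x$,
\begin{equation}
\big\langle w_A\,[{\bf 1}_B(\sigma)+{\bf 1}_B(\sigma^A)]\big\rangle\le C\mu(B). \label{flux}
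\end{equation}
Indeed, the flux into any one configuration of the window equals the flux out of it, which is at most $C$ times its probability. Summing over the configurations in $B$ gives Eq.~(\ref{flux}). When $\sigma_x$ flips, the window contains a wall before or after the move. Hence $\sigma_x$ flips with flux $O(\rho)$, so that $\langle\sigma_x(0)\sigma_x(t)\rangle\ge1-C\rho t$, and every rule obeys
\begin{equation}
\tau\ge c\,\xi . \label{trivial}
\end{equation}

For comparison we recover the known Glauber time. Suppose that a single-flip rule maps linear functions of the spins to linear functions. Since ${\cal D}(M_\phi)=4\sum_x\phi_x^2\langle w_x\rangle$ and $\|M_\phi\|^2\le C\xi\sum_x\phi_x^2$, Eq.~(\ref{energy}) gives
\begin{equation}
G(t)\le\exp\big(-c\,t\,\xi^{-1}\inf_x\langle w_x\rangle\big). \label{linear}
\end{equation}
The Glauber rates $w_x=\frac12[1-\sigma_x\tanh(K_{x-1}\sigma_{x-1}+K_x\sigma_{x+1})]$ have this property, and $\langle w_x\rangle\ge c\rho_*$. They therefore give
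\begin{equation}
\tau\le C\xi^{1+r}. \label{glauber}
\end{equation}

\section{The current of domain walls.}

The function $L\sigma_x$ depends only on the spins in $\Omega_x$. Since $\mu$ is a Markov chain in space, the ratio $\langle\sigma_yL\sigma_x\rangle/\langle\sigma_x\sigma_y\rangle$ takes one value $\kappa_x^+$ for all $y\ge x+\ell$, and one value $\kappa_x^-$ for all $y\le x-\ell$. No move flips two spins that far apart. The condition $\langle L(\sigma_x\sigma_y)\rangle=0$ thus reads $\kappa_x^++\kappa_y^-=0$ for all $y\ge x+\ell$, and so $\kappa_x^+$ is independent of $x$:
\begin{equation}
\langle\sigma_{x+\ell}L\sigma_x\rangle=-2I\,\langle\sigma_x\sigma_{x+\ell}\rangle\qquad\mbox{for all }x. \label{current}
\end{equation}
The constant $I$ will turn out to be the wall current. Reflection of the chain changes its sign, so we may take $I\ge0$.

We now select sites $x_n$, called gates, with $1\le x_n-x_{n-1}\le P$, and write $S_n=\sigma_{x_n}$. The bonds between $x_{n-1}$ and $x_n$ form the $n$th cell. We also select a set of allowed bonds, which must include every bond $x_n-1$. A move that flips a gate $x$ is called regular if, both before and after it, $\Omega_x$ contains exactly one wall and this wall is on an allowed bond. Such a move carries the wall across $x$ without changing its sign.

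Throughout, $u$ denotes an arbitrary function with $|u|\le1$. Let $U_j^s$ be its average given a wall of sign $s$ on bond $j$, and put $V_j=U_j^+-U_j^-$. Then $\langle u(\sigma_{j+1}-\sigma_j)\rangle=\rho_jV_j$. With sums over the $n$th cell, we define
\begin{equation}
\pi_n=\sum_j\rho_j,\qquad
\overline V_n=\frac1{\pi_n}\sum_j\rho_jV_j=\frac{\langle u(S_n-S_{n-1})\rangle}{\pi_n}. \label{cell}
\end{equation}
We shall bound $\tau$ under the following three conditions, in which $\Gamma$ and $\epsilon$ are numbers with $\rho\Gamma\le\epsilon$. The conditions will be verified in the next two sections.

(i) At each gate, the moves that flip it have total flux $O(\Gamma)$, and those that are not regular have flux $O(\epsilon)$.

(ii) Either regular moves connect only consecutive allowed bonds, or one translation takes each gate to the next and preserves the couplings, the rates and the allowed bonds.

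(iii) For all $n$ and $u$,
\begin{equation}
I\,|\overline V_n-V_{x_n-1}|\le C\epsilon+C\sum_{x_{n-1}<y<x_n}\sqrt{\Gamma{\cal D}_y(u)} . \label{iii}
\end{equation}
The last condition is automatic when every site is a gate. Note also that (i) and Eq.~(\ref{current}) imply $I\le C\Gamma$.

Let $W_{xj}^s$ be the event that the only wall in $\Omega_x$ is on bond $j$ and has sign $s$. Given a wall of sign $s$ on $j$, this event has probability $1-O(\rho)$, so that $\langle u|W_{xj}^s\rangle=U_j^s+O(\rho)$. On this event, the rate of any move that flips $x$ is a constant. Suppose that such a move takes $W_{xj}^s$ to $W_{xk}^s$ with flux $F>0$. It leaves the ends of the window unchanged, and hence maps $\mu(\cdot|W_{xj}^s)$ exactly onto $\mu(\cdot|W_{xk}^s)$. By the Schwarz inequality, ${\cal D}_x(u)\ge F\,[\langle u|W_{xk}^s\rangle-\langle u|W_{xj}^s\rangle]^2$. Therefore, whether or not $x$ is a gate,
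\begin{equation}
|U_j^s-U_k^s|\le C\rho+\sqrt{{\cal D}_x(u)/F}. \label{hop}
\end{equation}

For a gate $x$, let $F_{xj}^s$ be the flux of the regular moves that flip $x$ and start from $W_{xj}^s$. It is counted as positive if $j<x$, when the wall moves to the right, and as negative if $j\ge x$. The spin $\sigma_x$ changes by $-2s$ in the first case and by $2s$ in the second. By (i),
\begin{equation}
\langle uL\sigma_x\rangle=-2\sum_{s,j}s\,F_{xj}^s\,\langle u|W_{xj}^s\rangle+O(\epsilon). \label{regular}
\end{equation}
Put $I_x^s=\sum_jF_{xj}^s$. The choice $u=1$ gives $I_x^+-I_x^-=O(\epsilon)$. The choice $u=\sigma_{x+\ell}$, which equals $s$ on $W_{xj}^s$, gives $I_x^++I_x^-=I+O(\epsilon)$ by Eq.~(\ref{current}), since $\langle\sigma_x\sigma_{x+\ell}\rangle=1-O(\rho)$ and $\rho I=O(\epsilon)$. Hence
\begin{equation}
I_x^s=\tfrac12I+O(\epsilon)\qquad\mbox{at every gate.} \label{half}
\end{equation}
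Walls of the two signs thus carry the same current, although no spin reversal symmetry was assumed. Inserting this in Eq.~(\ref{regular}), we obtain
\begin{equation}
\langle uL\sigma_x\rangle=-IV_{x-1}+{\cal R}_x+O(\epsilon),\qquad
{\cal R}_x=-2\sum_{s,j}s\,F_{xj}^s\,(U_j^s-U_{x-1}^s). \label{motion}
\end{equation}

The remainder ${\cal R}_x$ is small after averaging over the gates. Let $p_n$ be a probability distribution with $p_n\le C\rho$. Under the first alternative of (ii), the only nonzero terms of ${\cal R}_x$ come from the move that takes a wall from the next allowed bond back to $x-1$. Equation (\ref{hop}) then gives $|{\cal R}_x|\le C\rho\Gamma+C\sqrt{\Gamma{\cal D}_x(u)}$. Since $\sum_np_n^2\le C\rho$, the Schwarz inequality yields
\[
\sum_np_n|{\cal R}_{x_n}|\le C\epsilon+C\sqrt{\epsilon{\cal D}(u)}.
\]
The right side of Eq.~(\ref{iii}) is averaged in the same way.

Under the second alternative we suppose in addition that $\sum_n|p_{n+1}-p_n|\le C\rho$. The translation may carry several allowed bonds per cell; we shall only use this alternative with one, namely $x_n-1$, and we include this in condition (ii). The fluxes $F_{xj}^s$ then depend only on $s$ and $j-x$, and $j-(x-1)$ is a bounded multiple of the period. Summation by parts gives $|\sum_np_n{\cal R}_{x_n}|\le C\rho\Gamma\le C\epsilon$. In both cases, Eqs.~(\ref{cell}), (\ref{iii}) and (\ref{motion}) combine into
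\begin{equation}
\Big|\sum_np_n\Big\langle u\Big[LS_n-\frac I{\pi_n}(S_{n-1}-S_n)\Big]\Big\rangle\Big|
\le C\epsilon+C\sqrt{\epsilon{\cal D}(u)} . \label{master}
\end{equation}

The term subtracted from $LS_n$ is the restricted dynamics of Ref.~\cite{GLT} at zero temperature, with site-dependent rates. As in the duality for voter models \cite{Liggett}, it is solved by a walker $Y_t$ that jumps from $n$ to $n-1$ at rate $I/\pi_n$. Choose an interval of indices whose weights $\pi_n$ add up to a number $\Theta\in[\frac1{20},\frac1{10}]$. Start the walker in this interval with probabilities $\pi_n/\Theta$, and let $p_n(t)$ be its distribution at time $t$.

The weights $\pi_n$ are invariant for the walk, so $p_n(t)\le20\pi_n\le C\rho$ at all times. Under the second alternative of (ii) the jump rates are all equal. The distribution then evolves by convolution, and $\sum_n|p_{n+1}(t)-p_n(t)|$ never exceeds its initial value $2\pi_n/\Theta$. Equation (\ref{master}) therefore applies to $p(t)$ for every $t$.

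Fix $t$, and define
\begin{equation}
f=\sum_np_n(t)S_n,\qquad u_{t'}=e^{t'L^*}f,\qquad
g(t')=\sum_np_n(t-t')\,\langle u_{t'}S_n\rangle .
\end{equation}
Here $|u_{t'}|\le1$, and $dg/dt'$ is precisely the sum in Eq.~(\ref{master}), with $u=u_{t'}$ and $p=p(t-t')$. Equation (\ref{energy}) gives $\int_0^t{\cal D}(u_{t'})\,dt'\le1$, whence
\begin{equation}
|g(t)-g(0)|\le C\epsilon t+C\sqrt{\epsilon t}. \label{drift}
\end{equation}

It remains to estimate $g(0)=\|f\|^2$. Introduce coordinates $h_n$ with $h_n-h_{n-1}=\pi_n$. Two gate spins can differ only if a wall lies between them, so $\langle S_nS_k\rangle\ge1-2|h_n-h_k|$. In these coordinates the drift of the walker is the same everywhere: $h_{Y_t}+It$ is a martingale, whose variance grows at a rate not exceeding $IP\rho\le C\epsilon$. For two independent walkers $Y$ and $Y'$ it follows that
\begin{equation}
g(0)\ge1-2\,{\rm E}\,|h_{Y_t}-h_{Y'_t}|\ge1-2\Theta-C\sqrt{\epsilon t}. \label{norm}
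\end{equation}
Finally, $g(t)$ is the correlation between $f$ at time $0$ and $\sum_np_n(0)S_n$ at time $t$. Both are linear in the spins and have norm at most one. By Eqs.~(\ref{drift}) and (\ref{norm}), $G(t)\ge g(t)>\frac12$ for all $t\le c/\epsilon$. We have proved that conditions (i)--(iii) imply
\begin{equation}
\tau\ge c/\epsilon . \label{bound}
\end{equation}

\section{Single spin flips.}

Let $m=1$. We allow all bonds, and take as gates the sites that touch a strong bond. The first alternative of (ii) holds. When a gate flips, its strong bond carries a wall either before or after the move. If the move is not regular, that same configuration has a second wall in the window. By Eq.~(\ref{flux}), condition (i) holds with
\begin{equation}
\Gamma=\rho_*,\qquad\epsilon=\epsilon_0\equiv\rho\rho_* .
\end{equation}
If every site touches a strong bond, as in the uniform and the alternating chains, then (iii) is automatic and Eq.~(\ref{bound}) already gives $\tau\ge c\,\xi^{1+r}$.

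For other chains we must verify (iii). Suppose first that at every site $y$, and for both signs, the flux from $W_{y,y-1}^s$ to $W_{yy}^s$ is at least $cI$. Equation (\ref{hop}) and $I\le C\Gamma$ then give
\begin{equation}
I\,|V_y-V_{y-1}|\le C\epsilon_0+C\sqrt{\Gamma{\cal D}_y(u)}, \label{inner}
\end{equation}
and summing over the cell proves (iii). This applies, in particular, to rates that are at least a fixed multiple of the Glauber rates, because the fluxes in question are then at least $c\rho_*$. The constants may now depend on that multiple.

For arbitrary rates we need the current inside the cells. Fix $s$, let $\zeta_j$ be the configuration of the whole chain whose only wall is on bond $j$ and has sign $s$, and put $\lambda_j=e^{-2K_j}$. The net flux of isolated walls of sign $s$ across a site $y$ equals $\hat I_y$ times a positive factor $1+O(\rho)$, where
\begin{equation}
\hat I_y=\tfrac12\big[\lambda_{y-1}w_y(\zeta_{y-1})-\lambda_yw_y(\zeta_y)\big].
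\end{equation}
At a gate, Eq.~(\ref{half}) gives $\hat I_y=\frac12I+O(\epsilon_0)$. For the differences $d_x=w_x^*-w_x$, direct substitution gives
\begin{equation}
d_j(\zeta_j)=2\hat I_j/\lambda_j,\qquad d_{j+1}(\zeta_j)=-2\hat I_{j+1}/\lambda_j .
\end{equation}
Any other flip of $\zeta_j$ creates two walls. Its reversed rate is $O(\rho^2)$ by definition, and its rate is $O(\rho^2)$ by Eq.~(\ref{flux}). Hence $d_x(\zeta_j)=O(\rho^2)$ for $x\ne j,j+1$.

If $B$ fixes all the spins in a finite interval, the condition $\langle L{\bf 1}_B\rangle=0$ reads $\sum_x\langle d_x|B\rangle=0$, where $x$ runs over the interval. We apply this to the restrictions of $\zeta_j$ and $\zeta_{j+1}$ to a long interval around $j$, and subtract. The two differ only at the site $j+1$, so all terms with $|x-j-1|>R$ cancel. What remains is
\begin{equation}
\Delta_j-\Delta_{j+1}=O(\rho^2),\qquad\Delta_j=(\hat I_j-\hat I_{j+1})/\lambda_j .
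\end{equation}
Any site lies between two gates whose distance is between $P$ and $3P$. Summing over the bonds between them, we have $\sum_j\lambda_j\Delta_j=O(\epsilon_0)$. We also have $\sum_j\lambda_j\asymp\rho$, because one of these bonds is weak. Therefore $\Delta_j=O(\epsilon_0/\rho+\rho^2)$, and at every site
\begin{equation}
\hat I_y=\tfrac12I+O(\epsilon_0+\rho^3).
\end{equation}

There are now two possibilities. If $I$ exceeds a sufficiently large multiple of $\epsilon_0+\rho^3$, the flux to the right across each site is at least $I/4$, and Eq.~(\ref{inner}) holds. Otherwise, since also $I\le C\rho_*$, the left side of Eq.~(\ref{iii}) is at most $4I=O(\epsilon_0+\min(\rho^3,\rho_*))$. In either case (i)--(iii) hold with $\epsilon=\epsilon_0+\min(\rho^3,\rho_*)$. We conclude that, on every chain, every single-flip rule obeys
\begin{equation}
z\ \ge\ \min\{1+r,\ \max(3,r)\}\ \ge\ 2 . \label{single}
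\end{equation}
Moreover,
\begin{equation}
\tau\ge c\,\xi^{1+r} \label{sharp}
\end{equation}
holds if $r\le2$, or if every site touches a strong bond, or if the rates are bounded below by a fixed multiple of the Glauber rates. Comparison with Eq.~(\ref{glauber}) shows that, in all three cases, no violation of detailed balance can improve on the Glauber dynamics by more than a constant factor.

\section{The alternating chains.}

We now let the weak and the strong bonds alternate, and allow moves of any size $m$. The case $r=1$ is the uniform chain. If its rates are allowed to have period two, it is the alternating isotopic chain.

Consider first the uniform chain with translation invariant rates. We take all sites as gates and allow all bonds. A move that is not regular has two walls in the window before or after it. Condition (i) thus holds with $\Gamma=\rho$ and $\epsilon=\rho^2$, the second alternative of (ii) holds, and (iii) is automatic. Hence, for every $m$,
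\begin{equation}
\tau\ge c\,\xi^2 . \label{uniform}
\end{equation}

Next let $r>1$. We allow only the weak bonds, and take as gates their right ends. A move that is not regular has, before or after it, two walls in the window or a wall on a strong bond. Condition (i) therefore holds with $\Gamma=\rho$ and $\epsilon=\rho^2+\rho_*$. Each cell consists of one strong and one weak bond, so $|\overline V_n-V_{x_n-1}|\le4\rho_*/\rho$, and (iii) follows from $I\le C\rho$. A regular move flips an even number of consecutive spins, so the first alternative of (ii) holds if $m\le3$. The second holds, for any $m$, if the rates have period two. In both cases
\begin{equation}
\tau\ge\frac c{\rho^2+\rho_*}\asymp\xi^{\min(2,r)}. \label{altlower}
\end{equation}
For $r=1$ the same bound is given by Eq.~(\ref{trivial}).

To attain it, we send the walls on the even bonds to the right and those on the odd bonds to the left. The use of two opposite streams is familiar from lifted Markov chains \cite{Lift}, and the loss of spin memory through ballistic walls is the mechanism described by Sachdev and Young for the quantum Ising chain \cite{SY}. Here the parity of the bond labels the stream, so no auxiliary variable is needed. Write
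\begin{equation}
\sigma_{2n}=a_nb_n,\qquad\sigma_{2n+1}=a_{n+1}b_n ,
\end{equation}
where $a$ and $b$ are independent uniform Ising chains with the reduced couplings $K_a$ and $K_b$ of the even and the odd bonds. Then $\sigma$ has the distribution $\mu$. With $\gamma_{a,b}=\tanh2K_{a,b}$, let $a_n$ and $b_n$ flip at the respective rates
\begin{equation}
\tfrac12(1-\gamma_aa_{n-1}a_n),\qquad\tfrac12(1-\gamma_bb_nb_{n+1}). \label{lanes}
\end{equation}
Each move flips two adjacent spins $\sigma$, at a rate fixed by a single bond. We thus have a rule with $m=2$ and period two. For the walls of either factor, it consists of asymmetric exclusion together with pair creation and annihilation in detailed balance. Both parts preserve independent walls, so $\mu$ is stationary \cite{Directed}.

The equations for the spins of each factor are linear, for instance $La_n=-a_n+\gamma_aa_{n-1}$. Their solution gives
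\begin{equation}
e^{tL}\sigma_x=e^{-(2-\gamma_a-\gamma_b)t}\;{\rm E}\,\sigma^{(N)}_{x-2N_a},\qquad N=N_a+N_b . \label{shift}
\end{equation}
Here $N_a$ and $N_b$ are independent Poisson variables with means $\gamma_at$ and $\gamma_bt$, and $\sigma^{(N)}$ is obtained from $\sigma$ by replacing $b_n$ with $b_{n+N}$. For fixed $N$ and $N_a$, the configuration on the right again has the distribution $\mu$. We therefore need the largest correlation between a linear function of $\sigma$ and a linear function of $\sigma^{(N)}$.

Put $v_{a,b}=\tanh K_{a,b}$ and $\hat a_n=(a_{n+1}-v_aa_n)/\sqrt{1-v_a^2}$, and define $\hat b_n$ likewise. The $\hat a_n$ are orthonormal. The average $\langle\hat a_na_k\rangle$ equals $\sqrt{1-v_a^2}\,v_a^{k-n-1}$ for $k>n$, and vanishes otherwise. The functions
\begin{equation}
e_{2n}=\hat a_nb_n,\qquad e_{2n+1}=a_{n+1}\hat b_n
\end{equation}
are the normalized differences $\sigma_{x+1}-\sigma_x\tanh K_x$, and form an orthonormal basis of the linear functions of $\sigma$. Let $e'_x$ be the corresponding basis for $\sigma^{(N)}$. The only nonzero overlaps are
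\begin{gather}
\langle e_{2k}e'_{2k}\rangle=v_b^N,\qquad\langle e_{2(k+N)+1}e'_{2k+1}\rangle=v_a^N,\nonumber\\
\langle e_{2(k+i)+1}e'_{2k}\rangle=\sqrt{(1-v_a^2)(1-v_b^2)}\;v_a^iv_b^{N-1-i},\qquad0\le i<N.
\end{gather}
Let $v=\max(v_a,v_b)=1-2\rho_*$. By the Schwarz inequality,
\begin{equation}
\sum_iv_a^iv_b^{N-1-i}\le v^{(N-1)/2}\sum_iv_a^{i/2}v_b^{(N-1-i)/2}\le\frac{v^{(N-1)/2}}{\sqrt{(1-v_a)(1-v_b)}} .
\end{equation}
All row and column sums of the overlap matrix, and hence its norm, are thus at most $3v^{(N-1)/2}$. Averaging over $N$ in Eq.~(\ref{shift}) and using $1-\sqrt v\ge\rho_*$, we find
\begin{equation}
G(t)\le3v^{-1/2}\exp\big\{-[\,2-\gamma_a-\gamma_b+(\gamma_a+\gamma_b)\rho_*]\,t\big\}. \label{altupper}
\end{equation}
Since $2-\gamma_a-\gamma_b\asymp\rho^2$, this gives $\tau\le C/(\rho^2+\rho_*)$, which matches Eq.~(\ref{altlower}). In particular, $z=1$ for $r=1$.

For $m\ge4$ both streams can be placed on the weak bonds. Let $a$ be the factor that carries those bonds. It is a uniform chain, and we evolve it with the two-stream rule just solved, whose moves now flip four consecutive spins $\sigma$. The factor $b$ evolves independently as in Eq.~(\ref{lanes}). Given the history of $b$, the quantities $M_\phi(0)$ and $M_\psi(t)$ are linear in $a(0)$ and $a(t)$. Their conditional correlation is therefore at most $Ce^{-c\rho t}$ times the product of their conditional norms. Averaging over $b$ with the Schwarz inequality gives $G(t)\le Ce^{-c\rho t}$, which matches Eq.~(\ref{trivial}).

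Together with Eqs.~(\ref{glauber}) and (\ref{sharp}), this solves the optimization problem. The shortest relaxation time of the alternating-bond chain, over all rules with moves of size at most $m$, is of order $\xi^{z_{\min}}$ with
\begin{equation}
z_{\min}=
\begin{cases}
1+r, & m=1,\\
\min(2,r), & m=2,3,\\
1, & m\ge4 .
\end{cases} \label{table}
\end{equation}
If the rates must have period two, then $z_{\min}=\min(2,r)$ for every $m\ge2$. If the chain is uniform and the rates must be translation invariant, then Eqs.~(\ref{glauber}) and (\ref{uniform}) give $z_{\min}=2$ for every $m$.

\section{The restricted dynamics.}

The rule of Ref.~\cite{GLT} flips single spins and gives $z=2$ on the alternating-bond chain, in apparent conflict with Eq.~(\ref{table}). To clarify this point we consider it on any chain of section 2, with an arbitrary arrangement of isotopes:
\begin{equation}
w_x=\alpha_x(1-\beta_{x-1}\sigma_{x-1}\sigma_x),\qquad\beta_x=\tanh K_x,\qquad0<\alpha_{\min}\le\alpha_x\le\tfrac12 .
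\end{equation}
In this section the averages, $\xi$ and $\tau$ refer to the steady state of this rule, and constants may also depend on $\alpha_{\min}$. We put $\delta=1-\tanh(J_{\min}/k_BT)$.

The spin at $x$ is updated at rate $2\alpha_x$. It copies its left neighbor with probability $\beta_{x-1}$, and otherwise takes a random sign. Tracing a spin back in time therefore gives a walker that steps to the left and survives the crossing of bond $j$ with probability $\beta_j$. Every walker eventually dies, so the steady state is unique. For $x<y$, the correlation $\langle\sigma_x\sigma_y\rangle$ is the probability that the walkers from $x$ and $y$ meet before either dies.

Ignore the deaths for the moment, and let $n$ be the total number of steps made before the meeting. Each walker crosses a weak bond at least once in any $P$ consecutive steps, so
\begin{equation}
{\rm E}\,(1-\delta)^n\le\langle\sigma_x\sigma_y\rangle\le{\rm E}\,(1-\delta)^{n/P-2}.
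\end{equation}
When the walkers are at $X<X'$, put $Z=\sum_{X<j\le X'}1/\alpha_j$. At the next step, $Z$ increases by $1/\alpha_X$ or decreases by $1/\alpha_{X'}$, with probabilities proportional to $\alpha_X$ and $\alpha_{X'}$. The increment has zero mean and a modulus between $2$ and $1/\alpha_{\min}$. For $0<\theta\le1$, the conditional mean of $e^{-\theta\Delta Z}$ thus lies between $e^{c\theta^2}$ and $e^{C\theta^2}$. Optional stopping at $Z=0$ gives
\[
{\rm E}\,e^{-C\theta^2n}\le e^{-\theta Z_0}\le{\rm E}\,e^{-c\theta^2n}.
\]
Choosing $\theta$ to be suitable multiples of $\sqrt\delta$, we obtain
\begin{equation}
e^{-C\sqrt\delta\,|x-y|}\le\langle\sigma_x\sigma_y\rangle\le(1-\delta)^{-2}e^{-c\sqrt\delta\,|x-y|}. \label{steady}
\end{equation}
Hence $\xi\asymp\delta^{-1/2}$, and every bond, weak or strong, carries a wall with probability of order $\sqrt\delta$.

It follows that $\langle w_x\rangle\ge c\sqrt\delta$. The derivation of Eq.~(\ref{linear}) uses only linearity, stationarity and the decay of correlations, so it applies here and gives $\tau\le C/\delta$.

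For the converse, note that $e^{tL}\sigma_x$ is linear in the spins, so $G(t)\ge\|e^{tL}\sigma_x\|$. The square of this norm is the mean correlation between the spins at the positions of two independent walkers started at $x$, counted as zero if either has died. Each dies at a rate of at most $\delta$. Without deaths, the position measured in steps of length $1/2\alpha_j$ is $-t$ plus a martingale of variance $O(t)$. The mean distance between the two walkers is therefore $O(\sqrt t)$, and Eq.~(\ref{steady}) gives $G(t)^2\ge1-2\delta t-C\sqrt{\delta t}$. Consequently
\begin{equation}
\tau\asymp\delta^{-1}\asymp\xi^2 ,
\end{equation}
and the restricted dynamics has $z=2$ on all these chains, whatever the isotopes.

The static correlations quoted in Ref.~\cite{GLT} for the alternating-bond chain are those of a Gibbs state with both couplings halved. In that state a strong bond would carry a wall with probability of order $\delta^{r/2}$. For $r>1$ this is incompatible with Eq.~(\ref{steady}), so those correlations need to be corrected, although the exponent reported there is right. By Eq.~(\ref{table}), no single-flip rule could have both that steady state and $z=2$.

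\section{Concluding Remarks.}

We have determined how far the rule of transition can lower the dynamic exponent of an Ising chain whose Gibbs state is prescribed. For single spin flips the bound $z\ge2$ survives the loss of detailed balance, and the nonuniversal exponent $1+r$ of the alternating-bond chain is the best possible one. The restricted dynamics avoids it by changing the steady state, making walls as common on the strong bonds as on the weak ones. With the Gibbs state kept fixed, one has to flip several spins at once. The optimum is then given by Eq.~(\ref{table}), and exponents below two are reached by letting two streams of walls pass each other.

Two limitations should be stated. First, the lower bounds apply also to the slowest of all observables, but the fast rules of section 5 are optimal for the magnetization, as defined in Eq.~(\ref{tau}). They retain slower modes in the separate factors $a$ and $b$, and we have not addressed the removal of those modes. Second, Eq.~(\ref{single}) falls short of $1+r$ when $r>2$, some sites touch no strong bond, and the rates are not bounded below by a multiple of the Glauber rates. The term $\rho^3$ responsible for this gap comes from configurations with three nearby walls. We do not know whether a rule that uses such configurations can outperform the Glauber dynamics on those chains.

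\end{document}
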